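\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\e}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the law of motion through mushy layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of the theorem of Braides and Solci on
the motion of rectangles in a ferromagnetic lattice with weak inclusions.
Minimizing over the inclusions left behind by the interface amounts to
truncating the dissipation at the weak sites. After this truncation, the
velocity of a side is found by adding or removing a single layer. One argument
covers all values of the parameters, and the total dissipation of a candidate
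rectangle is never computed.
\end{abstract}

\section{Introduction}
Almgren, Taylor and Wang \cite{ATW} construct curvature flows by an implicit
scheme with time step $\tau$. Each set minimizes its perimeter plus $1/\tau$
times a dissipation, which measures the distance from the previous set. For a
planar crystalline perimeter the limit is motion by crystalline curvature
\cite{AT}. Braides, Gelli and Novaga \cite{BGN} applied the scheme on a
lattice of spacing $\e$. They found that, when
$\tau/\e\to\gamma\in(0,+\infty)$, velocities are quantized and long sides are
pinned. Periodic and random media are studied in \cite{BSc,Ruf}, and
\cite{book} is a general account of the subject.

Braides and Solci \cite{BS} considered a medium with strong bonds of weight
$\e\beta$ and weak bonds of weight $\e^2\alpha$. There a shrinking rectangle
may leave behind a {\em mushy layer} of isolated weak sites, which produces a
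forcing term in the limit law. Their proof writes the energy of a candidate
rectangle as a piecewise cubic polynomial in two displacements and minimizes
it over the integers. The cases $4\alpha\gamma<1$ and $4\alpha\gamma\ge1$ are
treated separately, and the second is divided into four regions. (We refer
throughout to the arXiv version of \cite{BS}, which contains the only proof we
have seen.)

\medskip
In this paper we derive their theorem from three observations.

(i) ({\em slicing}) The energy is a weighted count of intervals on rows and
columns. Together with a reflection, this gives the shape of the minimizers.

(ii) ({\em truncation}) A weak site passed by the interface is either removed
or kept, whichever is cheaper. The only effect of the mushy layer on the
rectangle is therefore to cap the dissipation at such a site.

(iii) ({\em one-layer comparison}) The $k$-th layer under a side then has a
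cost proportional to $6k-1+\min\{2k-1,4\alpha\gamma\}$, while the perimeter
saved by removing it does not depend on $k$. The side stops where the cost
overtakes the saving.

Points (ii) and (iii) take up Section~\ref{step} and replace Sections 4--6 of
\cite{BS}. We also carry out the passage to continuous time, which is left
implicit there.

Several ingredients come from earlier work. The plan of Section~\ref{structure}
(components are rectangles, have even vertices, and contain the centre) and
its parity argument are from \cite{BS}. Filling a bounding rectangle and
moving components towards the centre go back to \cite{BGN}. The proof that the
sets are nested is the usual one for outward minimizing sets \cite{Sp,DL}, and
the reflection is a form of polarization \cite{BrSo}. Section~\ref{limit}
follows the pattern of \cite{BGN}; for simultaneous extinction of the sides
see also \cite{Ruf}. No result of these papers is assumed.

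\section{Discrete setting and statement of the result}
A {\em line} is a row or a column of $\ZZ^2$; it is even or odd according to
its constant coordinate. A bond between nearest neighbours is {\em strong} if
it lies on an odd line and {\em weak} otherwise. The points of $(2\ZZ)^2$ are
the {\em weak sites}. A set {\em cuts} a bond if it contains exactly one of
its endpoints. Given $\alpha,\beta>0$, the energy and dissipation of \cite{BS}
are
\begin{align*}
F_\e(I)&=\e\beta\,\#\{\text{strong bonds cut by }I\}
 +\e^2\alpha\,\#\{\text{weak bonds cut by }I\},\\
D_\e(I,J)&=\e^3\sum_{i\in J\setminus I}\dist_\infty(i,\ZZ^2\setminus J)
 +\e^3\sum_{i\in I\setminus J}\dist_\infty(i,J).
\end{align*}

A {\em block} is a discrete coordinate rectangle with vertices in $(2\ZZ)^2$
and positive side lengths. Fix a coordinate rectangle
$\Omega\subset\mathbb R^2$ with horizontal and vertical side lengths
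$L_1^0,L_2^0>0$. Let $I_0$ be the largest block in $\frac1\e\Omega$, and for
$n\ge1$ let $I_n$ be any minimizer of
\begin{equation}\label{scheme}
I\mapsto F_\e(I)+\frac1\tau D_\e(I,I_{n-1}).
\end{equation}
Minimizers exist and are finite, since a bound on the dissipation confines $I$
to a bounded region. We assume that $\tau=\tau(\e)$ satisfies
\[
\gamma_\e:=\frac\tau\e\to\gamma\in(0,+\infty)\qquad\text{as }\e\to0.
\]

\begin{lemma}\label{shape}
For $\e$ small enough and all $n\ge1$ we have $I_n\subseteq I_{n-1}$ and
$I_n=R_n\cup W_n$, where $R_n$ is a block or empty and
$W_n\subset(2\ZZ)^2\setminus R_n$.
\end{lemma}

The lemma is proved in the next section. Set $R_0=I_0$, $W_0=\emptyset$, and
let $L_1^\e(t)$, $L_2^\e(t)$ be the horizontal and vertical side lengths of
$\e R_{\lfloor t/\tau\rfloor}$ (zero for the empty set). Their limits are
governed by
\[
N(l)=\Big\lfloor\max\Big\{\frac{2\beta\gamma}{3l}-\frac{2\alpha\gamma}3+\frac16,\
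\frac{\beta\gamma}{2l}+\frac14\Big\}\Big\rfloor,\qquad l>0.
\]
For $k\ge1$ we put
\begin{equation}\label{ck}
c_k(\gamma)=6k-1+\min\{2k-1,4\alpha\gamma\},\qquad
\lambda_k=\lambda_k(\gamma)=\frac{4\beta\gamma}{c_k(\gamma)}.
\end{equation}
The {\em thresholds} $\lambda_k$ decrease strictly to $0$. The maximum in the
definition of $N$ is at least $k$ exactly when $4\beta\gamma/l$ is at least
one of $6k-1+4\alpha\gamma$ and $8k-2$, that is, when $l\le\lambda_k$. Hence
\begin{equation}\label{count}
N(l)=\#\{k\ge1:\lambda_k\ge l\}.
\end{equation}
So $N$ is nonincreasing and left-continuous, and it differs from its right
limit $N(l+)$ only at the thresholds.

The statement in \cite{BS} sets aside the non-uniqueness cases analogous to
those of \cite{BGN}. Explicitly, we call $\Omega$ {\em exceptional} if
\[
\min\{L_1^0,L_2^0\}=\lambda_1,\quad\text{or}\quad
\min\{L_1^0,L_2^0\}\text{ is a threshold and }\max\{L_1^0,L_2^0\}>\lambda_1.
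\]
The following is \cite[Theorem 2]{BS}, completed by a statement for these data.

\begin{theorem}\label{main}
For any choice of the minimizers the following holds.
\begin{enumerate}
\item[{\rm a.}] Every sequence $\e\to0$ has a subsequence along which
$(L_1^\e,L_2^\e)$ converges locally uniformly on $[0,+\infty)$ to a continuous
pair $(L_1,L_2)$ with $L_j(0)=L_j^0$. For some $T\in(0,+\infty]$ both
functions are positive and locally Lipschitz on $[0,T)$ and vanish for
$t\ge T$. For almost every $t<T$,
\begin{equation}\label{incl}
\frac4\gamma N(L_2(t)+)\le -L_1'(t)\le\frac4\gamma N(L_2(t)),
\end{equation}
and likewise with the indices exchanged.
\item[{\rm b.}] If $\Omega$ is not exceptional, then the whole family
converges, and the limit is the unique solution with these initial values of
\begin{equation}\label{ode}
L_1'(t)=-\frac4\gamma N(L_2(t)),\qquad L_2'(t)=-\frac4\gamma N(L_1(t))
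\qquad\text{for a.e. }t<T.
\end{equation}
\end{enumerate}
In particular $L_1$ is pinned as long as $L_2>\lambda_1$, and vice versa, where
\[
\lambda_1=\frac{4\beta\gamma}{4\alpha\gamma+5}\ \text{ if }4\alpha\gamma\le1,
\qquad
\lambda_1=\frac{2\beta\gamma}3\ \text{ if }4\alpha\gamma\ge1.
\]
\end{theorem}

The restriction in b is necessary: for every exceptional $\Omega$ the
conclusion fails for a suitable $\tau(\e)$ (Remark~\ref{sharp}).

\section{The structure of minimizers}\label{structure}
A {\em run} of a finite set $G\subset\ZZ^2$ is a maximal string of consecutive
sites of $G$ on a line. Each run accounts for two cut bonds of that line, so
\begin{equation}\label{runs}
P(G):=\frac\tau{\e^3}F_\e(G)
=A\,\#\{\text{runs on even lines}\}+B\,\#\{\text{runs on odd lines}\},
\end{equation}
where $A=2\alpha\gamma_\e$ and $B=2\beta\gamma_\e/\e$. We take $\e$ so small
that $I_0$ exists and
\begin{equation}\label{small}
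B>2A+2.
\end{equation}

Fix $n$ and write $J=I_{n-1}$, $I=I_n$; we may suppose $J\ne\emptyset$. Let
$d(i)=\dist_\infty(i,\ZZ^2\setminus J)$ for $i\in J$ and
$d(i)=-\dist_\infty(i,J)$ otherwise. For a function $f$ on sites we write
$f(G)=\sum_{i\in G}f(i)$. Multiplying \eqref{scheme} by $\tau/\e^3$ and
subtracting $d(J)$, we see that $I$ minimizes
\[
E(G)=P(G)-d(G).
\]
Checking one bond at a time gives the submodularity inequality
\begin{equation}\label{sub}
P(G\cup H)+P(G\cap H)\le P(G)+P(H),
\end{equation}
which then holds for $E$ as well.

\begin{proof}[Proof of Lemma {\rm\ref{shape}}]
{\em Step 1: the sets are nested.} We use induction on the property
\begin{equation}\label{out}
P(G\cap J)\le P(G)\quad\text{for all finite }G.
\end{equation}
It holds for $J=I_0$, because intersecting with an interval does not increase
the number of runs on a line. If it holds for $J$, then
$E(I\cap J)\le E(I)-\#(I\setminus J)$, so $I\subseteq J$. For $H=G\cap J$,
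minimality and $d>0$ on $J$ give $P(I\cup H)\ge P(I)$. By \eqref{sub},
$P(G\cap I)=P(H\cap I)\le P(H)\le P(G)$, which is \eqref{out} for $I$.

\smallskip
Now suppose inductively that $J=R\cup W$ as in the statement. If
$R=\emptyset$ we are done. Otherwise, after an even translation,
$R=[0,2p]\times[0,2q]$ (intervals are taken in $\ZZ$). The sites outside $R$
and adjacent to it have an odd coordinate, so they are not in $J$. Thus the
points of $W$ are isolated in $J$, and
\begin{equation}\label{depth}
d(x,y)=1+\min\{x,\,2p-x,\,y,\,2q-y\}\qquad\text{on }R.
\end{equation}
Let $C$ be a nearest-neighbour component of $I$ other than a single weak site;
then $C\subseteq R$. It suffices to show that $C$ is a block containing the
centre $(p,q)$, since there is then at most one such component.

\smallskip
{\em Step 2: $C$ is a block.} Let $Q\subseteq R$ be the smallest rectangle
containing $C$. Every line meeting $Q$ meets $C$, so $P(I\cup Q)\le P(I)$ by
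\eqref{runs}. As $d>0$ on $Q$, minimality forces $Q\subseteq I$. Hence $C=Q$.

Suppose that a side $S$ of $C$ lies on an odd line, and let $S'$ be its
outward translate by one unit. Then $S'\subseteq R\setminus I$. Removing $S$
from $I$ lowers $P$ by at least $B$, and adding $S'$ to $I$ raises $P$ by at
most $A$. So $d(S)\ge B$ and $d(S')\le A$. But
$d(S)\le d(S')+\#S'\le2d(S')$, contradicting \eqref{small}. Thus the vertices
of $C$ are in $(2\ZZ)^2$.

Suppose that $C$ is a segment, say horizontal, and take $i\in C$ with odd
abscissa. Removing $i$ lowers $P$ by $B-A$, so $d(i)\ge B-A>2$. The three
sites $i+(\theta,1)$, $\theta=0,\pm1$, are not in $I$ and have $d\ge d(i)-1$.
Adding them to $I$ raises $P$ by at most $B$. Hence $3(B-A-1)\le B$, again
contradicting \eqref{small}.

\smallskip
{\em Step 3: $C$ contains the centre.} If not, by symmetry we may assume
$C=[a,b]\times Y$ with $b<p$. Let $\sigma$ be the reflection in the column
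$x=b+1$. It preserves parities, hence $P$. Since $b+1\le p$, it moves no point
of $C$ farther from the column $x=p$, so $d\circ\sigma\ge d$ on $C$. With
$K=C\cap\sigma I$ we obtain
\[
E(I\cup\sigma C)-E(I)\le E(\sigma C)-E(\sigma K)\le E(C)-E(K)\le0.
\]
The first inequality is submodularity, and the second uses $d\circ\sigma\ge d$
on $C\setminus K$. The third holds because replacing the component $C$ of $I$
by $K$ cannot lower $E$.

Thus $I\cup\sigma C$ is a minimizer. It misses the segment
$\{b+1\}\times Y\subseteq R$ between $C$ and $\sigma C$. Adding this segment
creates at most one run on its column and merges two runs on each row of $Y$.
One of those rows is odd, so $P$ does not increase. Then $E$ strictly
decreases, a contradiction.
\end{proof}

\section{The iteration step}\label{step}
We now find the displacement of a side in one time step. We set
$\lambda_0=+\infty$.

\begin{proposition}\label{move}
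There is a constant $M$ such that the following holds for small $\e$ and all
$n$. If both side lengths of $\e R_{n-1}$ exceed $M\e^{1/3}$, then
$R_n\neq\emptyset$, and each side of $R_{n-1}$, of length $l/\e$ say, moves
inwards by an even integer $2h\ge0$ with
\begin{equation}\label{bracket}
\lambda_{h+1}(\gamma_\e)-M\e^{1/3}\le l\le\lambda_h(\gamma_\e)+M\e^{1/3}.
\end{equation}
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{structure}, with $R=R_{n-1}$.

\smallskip
{\em Step 1: truncation.} Let $Q\subseteq R$ be a block or empty. A weak site
$i\in J\setminus Q$ added to $Q$ is isolated, and changes $E$ by $2A-d(i)$
independently of the other weak sites. Define on $J$
\[
g(i)=\begin{cases}\min\{d(i),2A\}&\text{if $i$ is a weak site,}\\
d(i)&\text{otherwise.}\end{cases}
\]
The best choice of weak sites gives the value
\[
P(Q)-d(Q)-(d-g)(J\setminus Q)=P(Q)-g(Q)-(d-g)(J).
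\]
The last term does not depend on $Q$. By Lemma~\ref{shape},
\begin{equation}\label{red}
R_n\text{ minimizes }P(Q)-g(Q)\text{ among all such }Q.
\end{equation}
By \eqref{runs}, a block with side lengths $2u,2v$ has $P=(A+B)(u+v)+2A$.

\smallskip
{\em Step 2: a rough bound.} Taking $Q=R$ in \eqref{red} gives
\[
g(R\setminus R_n)\le P(R)\le P(I_0)=O(\e^{-2}).
\]
Let $i\in R\setminus R_n$ have $r=d(i)\ge2$. One of the four closed quadrants
with vertex $i$ misses $R_n$. Its sites within $\ell^\infty$-distance $r/2$ of
$i$ lie in $R$ and have $d\ge r/2$. There are at least $r^2/4$ of them, and at
most half are weak. Hence $r^3/16\le g(R\setminus R_n)$. So $d\le\rho$ on
$R\setminus R_n$ for a positive integer $\rho=O(\e^{-2/3})$ independent of $n$
and of the choice of minimizers. For $M$ large the hypothesis gives
$p,q\ge\rho+2$, and by \eqref{depth}
\[
R_n\supseteq[\rho,2p-\rho]\times[\rho,2q-\rho].
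\]

{\em Step 3: one layer.} By symmetry we consider the left side. Write
$R_n=[2h,b]\times Y$, where $2h\le\rho$, and define the layers
$T_k=\{2k-2,2k-1\}\times Y$ for $1\le k\le h+1$. In \eqref{red} we compare
$R_n$ with the blocks $R_n\cup T_h$ and $R_n\setminus T_{h+1}$. This gives
\[
g(T_h)\le A+B\le g(T_{h+1});
\]
here and below the left inequality is omitted if $h=0$.

On $T_k$ we have $0<d(x,y)\le x+1$, and $d(x,y)=x+1$ when $\rho<y<2q-\rho$.
Two consecutive rows of $T_k$ in this range contain two sites with $d=2k$ and
two with $d=2k-1$, one of the latter being the only weak site. Their
contribution to $g(T_k)$ is
\[
2k+2k+(2k-1)+\min\{2k-1,2A\}=c_k(\gamma_\e).
\]
It follows that
\[
(q-\rho-1)\,c_h(\gamma_\e)\le A+B\le(q+1)\,c_{h+1}(\gamma_\e).
\]
Multiply by $2\e$. Since $2\e q=l$,
$2\e(A+B)=4\beta\gamma_\e+O(\e)$, $\e\rho=O(\e^{1/3})$ and $c_k\ge5$, we
obtain \eqref{bracket}.
\end{proof}

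\section{The limit motion}\label{limit}
By \eqref{ck}, each $\lambda_k(\cdot)$ is the maximum of two functions with
derivative in $(0,\beta)$. Hence
$|\lambda_k(\gamma_\e)-\lambda_k|\le\beta|\gamma_\e-\gamma|$ for all $k\ge1$.
By \eqref{count} and Proposition~\ref{move} there is then $\eta_\e\to0$ such that
\begin{equation}\label{hN}
N(l+\eta_\e)\le h\le N(l-\eta_\e)
\end{equation}
whenever both side lengths of $\e R_{n-1}$ exceed $\eta_\e$.

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
a. The functions $L_j^\e$ are nonincreasing, and
$L_j^0-4\e\le L_j^\e(0)\le L_j^0$. By Helly's selection theorem a subsequence
converges pointwise to nonincreasing functions $L_j$ with $L_j(0)=L_j^0$. Let
$T=\sup\{t:L_1(t)L_2(t)>0\}$.

Fix $\delta>0$. For small $\e$, while both lengths exceed $\delta$, each loses
at most $4\e N(\delta/2)$ per time step by \eqref{hN}. In particular the time
needed for the smaller length to fall from $2\delta$ to $\delta$ is bounded
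below as $\e\to0$. So $T>0$, the $L_j$ are locally Lipschitz on $[0,T)$, and
if $T$ is finite then one of them tends to $0$ as $t\uparrow T$.

For $s<t<T$ we sum \eqref{hN} over the two vertical sides and the time steps
between $s$ and $t$. By monotonicity, we get in the limit
\[
\frac4\gamma N(L_2(s)+)\le\frac{L_1(s)-L_1(t)}{t-s}\le\frac4\gamma N(L_2(t)).
\]
This gives \eqref{incl} wherever $L_1$ is differentiable, and the same holds
with the indices exchanged. Pinning follows, since $N=0$ on
$(\lambda_1,+\infty)$.

Suppose that $T$ is finite and that, say, $L_2\to0$ as $t\uparrow T$ while
$L_1$ stays away from $0$. Then $L_2'$ is bounded, so $L_2(t)=O(T-t)$. Since
$N(l+)\ge\beta\gamma/(2l)-1$, \eqref{incl} gives $\int_0^T|L_1'|=+\infty$,
which is impossible. So both lengths tend to $0$, and by monotonicity they
vanish from $T$ on. The limits are therefore continuous, and the pointwise
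convergence of the monotone functions $L_j^\e$ is locally uniform.

\smallskip
b. We may assume $L_2^0\le L_1^0$. If $L_2^0>\lambda_1$, both lengths are
pinned and \eqref{ode} holds. Otherwise $L_2^0<\lambda_1$, and $L_1$ is
strictly decreasing on $[0,T)$ by \eqref{incl}. Then $L_2$ is constant while
$L_1>\lambda_1$, and strictly decreasing afterwards. If the first phase
occurs, the constant $L_2^0$ is not a threshold, because $\Omega$ is not
exceptional. Hence each $L_j$ equals a threshold at only countably many times,
and \eqref{incl} reduces to \eqref{ode}.

Solutions of \eqref{ode} are nonincreasing, and for every $l>0$ the function
$N$ is constant on some interval $(l-\delta,l]$. Two solutions with the same
positive values at some time thus have the same constant derivatives just
after it. By continuity they agree until extinction. So the limit does not
depend on the subsequence, and the whole family converges.
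\end{proof}

\begin{remark}[exceptional data]\label{sharp}\rm
Let $\Omega$ be exceptional, with $L_2^0=\lambda_k\le L_1^0$, and take
$\gamma_\e=\gamma\pm\e^{1/4}$. This shifts $\lambda_1$ and $\lambda_k$ by
amounts of order $\pm\e^{1/4}$, which dominate the error in \eqref{bracket}.
With the plus sign the vertical sides have $h\ge k$, so $-L_1'\ge4k/\gamma$.
With the minus sign a side with $l\ge\lambda_j-4\e$ has $h<j$, for $j=1,k$. If
$k=1$, nothing moves. If $k>1$, then $L_1^0>\lambda_1$, so the horizontal sides
are at rest for a positive time, during which $-L_1'\le4(k-1)/\gamma$. Thus
\eqref{ode} fails for the minus sign, and alternating the signs destroys
convergence.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AT} F.~Almgren and J.E.~Taylor. Flat flow is motion by crystalline
curvature for curves with crystalline energies. {\em J. Differential Geom.}
{\bf 42} (1995), 1--22.

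\bibitem{ATW} F.~Almgren, J.E.~Taylor and L.~Wang. Curvature-driven flows: a
variational approach. {\em SIAM J. Control Optim.} {\bf 31} (1993), 387--438.

\bibitem{BGN} A.~Braides, M.S.~Gelli and M.~Novaga. Motion and pinning of
discrete interfaces. {\em Arch. Ration. Mech. Anal.} {\bf 195} (2010), 469--498.

\bibitem{BSc} A.~Braides and G.~Scilla. Motion of discrete interfaces in
periodic media. {\em Interfaces Free Bound.} {\bf 15} (2013), 451--476.

\bibitem{BS} A.~Braides and M.~Solci. Motion of discrete interfaces through
mushy layers. {\em J. Nonlinear Sci.} {\bf 26} (2016), 1031--1053;
arXiv:1506.04062.

\bibitem{book} A.~Braides and M.~Solci. {\em Geometric Flows on Planar
Lattices}. Birkh\"auser, 2021.

\bibitem{BrSo} F.~Brock and A.Yu.~Solynin. An approach to symmetrization via
polarization. {\em Trans. Amer. Math. Soc.} {\bf 352} (2000), 1759--1796.

\bibitem{DL} G.~De Philippis and T.~Laux. Implicit time discretization for the
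mean curvature flow of mean convex sets. arXiv:1806.02716.

\bibitem{Ruf} M.~Ruf. Motion of discrete interfaces in low-contrast random
environments. arXiv:1702.02503.

\bibitem{Sp} E.~Spadaro. Mean-convex sets and minimal barriers. Preprint, 2011.
\end{thebibliography}
\end{document}
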